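\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Form Factors of arbitrary local operators\\ in nested Bethe Ansatz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local operators with any number of fields and derivatives in the multi-component Quantum Non-linear Schr\"odinger model. For any number of components and both statistics, we prove that the solutions of the exchange and kinematical pole equations are exactly the form factors of local operators. For the two-component Fermi gas we solve the magnonic recursion relations for every local operator and any number of magnons. Between Bethe states with at most $M$ magnons and no common particle rapidity, the form factor of an operator of dimension $d$ is a sum of $O(M^{d+1})$ determinants. The pair and contact operators are given by single determinants.
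\end{abstract}

\section{Introduction}

Spectral series for correlation functions are useful only if the matrix elements in them can be evaluated for many particles. In the one-component Bose gas this is possible thanks to determinant formulas going back to \cite{Slavnov}. Piroli and Calabrese extended them to $\Psi^R$ and $(\Psi^\dagger)^2\Psi^2$ \cite{PC}.

Multi-component gases require the nested Bethe Ansatz \cite{Yang,Gaudin}. Pozsgay, van Gerven Oei and Kormos \cite{POK} derived exchange and kinematical pole equations for their form factors. They conjectured that these determine the field operator and, with an asymptotic condition, the bilinear operators. For two components they obtained a recursion for the ``magnonic form factors''. It is inhomogeneous, because it mixes different numbers of magnons, and they solved it in cases with at most one magnon per state.

The Algebraic Bethe Ansatz later removed the restriction on the magnons for one-body operators. Determinant formulas were found for the fields and bilinears of the two-component Bose gas \cite{PRS}. In models with $\mathfrak{gl}(2|1)$ symmetry, which include the two-component Fermi gas, they are known for semi-on-shell scalar products, monodromy matrix entries and their local zero modes \cite{HLPRS1,HLPRS2,FS}. Mean values of products of densities were expanded in form factors in \cite{HPP}. On the lattice there are related results for the $t$-$J$ chain \cite{ZYZ} and from separation of variables \cite{GPR}. We are not aware of earlier determinant formulas for general local operators in a nested gas.

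In this paper we treat all local operators together. We first classify the solutions of the equations of \cite{POK}, for any number of components. We then turn to the two-component Fermi gas, remove the inhomogeneous terms of the recursion, and construct all solutions of the resulting equations from determinants.

Several of our tools are borrowed. Cutting the system into pieces is the two-site method of \cite{IK}, and our dressing of the form factors is modelled on Korepin's sum formula \cite{Korepin}. Homogeneous pole relations for $\mathfrak{gl}(2|1)$ appear in \cite{HPP}. Organizing solutions by their first non-vanishing member is familiar from relativistic theories \cite{CM}; see \cite{BC} for a characterization of local observables there. Shuffle products, wheel conditions and the specializations in Lemma \ref{wheel} come from the theory of Feigin--Odesskii algebras \cite{Ts}.

Section \ref{s2} introduces the wave functions and the operators, and section \ref{s3} contains the classification. Section \ref{s4} deals with the magnonic form factors. The determinant formulas are proved in section \ref{s5}; our main result is Theorem \ref{main}. We conclude in section \ref{s6}.

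\section{Multi-component systems: wave functions and local operators}\label{s2}

We consider the Hamiltonian $-\sum_j\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l)$ with $c>0$ and spin space $V=\mathbb C^K$. Let $\sigma=1$ for bosons and $\sigma=-1$ for fermions. With $P_{j,j+1}$ the permutation of two tensor factors, put
\[
\rho_j=\sigma P_{j,j+1},\qquad f(u,v)=\frac{u-v+ic}{u-v},\qquad \check R_j(u)=\frac{u\rho_j-ic}{u-ic}.
\]
The ket and bra rapidities are $k=(k_1,\dots,k_N)$ and $p=(p_1,\dots,p_{N'})$. A two-variable function evaluated on sets means the product over all pairs; in particular $(k-p)=\prod_{j,l}(k_j-p_l)$. We also write
\[
\Delta(k)=\prod_{i<j}(k_i-k_j),\qquad \bar\Delta(k)=\prod_{i<j}(k_j-k_i),\qquad \pi_r=\sum_jk_j^r-\sum_lp_l^r .
\]
The degree of a rational function is the total degree of its numerator minus that of its denominator, with $c$ fixed.

\subsection{The shuffle product}

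Let $g(p|k)$ take values in $\mathrm{Hom}(V^{\otimes N},V^{\otimes N'})$. By unitarity and the Yang--Baxter equation, the rules
\begin{equation}\label{action}
\begin{split}
(g\cdot s_j)(p|k)&=g(p|s_jk)\,\check R_j(k_j-k_{j+1}),\\
(s_j\cdot g)(p|k)&=\check R_j(p_{j+1}-p_j)\,g(s_jp|k)
\end{split}
\end{equation}
define actions of $S_N$ and $S_{N'}$, where $s_j$ is the elementary exchange. We call $g$ \emph{symmetric} if it is invariant under both. We call it \emph{regular} if, in addition, $(k-p)g$ is a polynomial.

For symmetric $g$ and $h$ define
\begin{equation}\label{shuffle}
g*h=\sum_{w',w}w'\cdot\Big[f(k^\I,k^\II)f(p^\II,p^\I)\;g(p^\I|k^\I)\otimes h(p^\II|k^\II)\Big]\cdot w .
\end{equation}
The sum runs over the shuffles of the two blocks, so its terms are labelled by the partitions of $k$ and $p$. The product is associative. We extend it bilinearly to families indexed by $(N',N)$.

\begin{lem}\label{closed}
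A product of regular functions is regular, and $\deg(g*h)\le\deg g+\deg h$. A product of symmetric polynomials is a polynomial.
\end{lem}
\begin{proof}
Each pair of rapidities inverted by a shuffle contributes one $\check R$, whose pole cancels against the zero of the corresponding $f$. The only new poles are therefore simple poles at $k_i=k_j$ or $p_i=p_j$. Since $\check R(0)=1$, the residue of a symmetric function at $k_j=k_{j+1}$ equals its own negative. The other such poles vanish by symmetry. Finally, $f$ and $\check R$ have degree zero.
\end{proof}

Let $e_a$ be the basis of $V$ and $e_a^*$ the dual basis. In the sector $x_1<\dots<x_N$ the wave function with polarization $\omega\in V^{\otimes N}$ is $\psi(x|k)\omega$, where the rows of the matrix $\psi$ are
\begin{equation}\label{psi}
\psi_{a_1\dots a_N}(x|k)=(e^{ikx_1}e^*_{a_1})*\dots*(e^{ikx_N}e^*_{a_N}).
\end{equation}
This is Yang's wave function, in the normalization of \cite{POK} times $\sqrt{N!}\prod_{i<j}f(k_i,k_j)$. On the wall $x_j=x_{j+1}$ it obeys
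\begin{equation}\label{wall}
\rho_j\psi=\psi,\qquad (1+\rho_j)(\partial_{j+1}-\partial_j-c)\psi=0 .
\end{equation}
The dual function $\bar\psi(x|p)$ is the adjoint for real $p$, continued analytically. Its columns are the products of the factors $e^{-ipx_j}e_{a_j}$.

\subsection{Local operators}

A local operator is a finite linear combination of monomials at the origin,
\begin{equation}\label{O}
\mathcal O=\partial^{m_1}\Psi^\dagger_{a_1}\cdots\partial^{m_r}\Psi^\dagger_{a_r}\;\partial^{n_s}\Psi_{b_s}\cdots\partial^{n_1}\Psi_{b_1},
\end{equation}
with a common charge $q=s-r$. The dimension of \eqref{O} is $\frac{r+s}2+\sum m_j+\sum n_j$. The dimension $d$ of a linear combination is the largest one occurring in it.

The wave functions have cusps, so derivatives need a prescription. We place the annihilators at points $x_1<\dots<x_s$ and the creators at $y_1<\dots<y_r$. We differentiate the wave functions and send these points to zero before integrating over the other particles. Without derivatives this is the usual definition. The \emph{symbol} of \eqref{O} is the polynomial
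\[
o=(-ip)^{m_1}e_{a_1}*\dots*(-ip)^{m_r}e_{a_r}*(ik)^{n_1}e^*_{b_1}*\dots*(ik)^{n_s}e^*_{b_s},
\]
and we identify operators with the same symbol.

The other particles lie on the two half-lines. Their overlaps are
\[
G^+_n=\int_{0<x_1<\dots<x_n}\bar\psi(x|p)\psi(x|k),\qquad
G^-_n=\int_{x_1<\dots<x_n<0}\bar\psi(x|p)\psi(x|k),
\]
with $G^\pm_0=1$. We evaluate them where they converge and continue analytically. This gives the same rational functions as the regulators of \cite{POK}. By \eqref{psi}, the infinite volume form factors are the components of
\begin{equation}\label{FO}
F^{\mathcal O}=\tilde G^-*o*G^+,\qquad \tilde G^-_n=\sigma^{qn}G^-_n .
\end{equation}
The sign comes from moving the fields past the particles on their left.

\section{The form factor equations and their solutions}\label{s3}

We write $\Res_zg$ for the coefficient of $1/(k_j-p_l)$ at $k_j=p_l=z$. The symbol $1_z$ denotes a factor in \eqref{shuffle} which is the identity of $V$ and carries these two rapidities. Thus $g*1_z=f(k,z)f(z,p)\,g\otimes1$ when $z$ stands last, and $1_z*g=f(z,k)f(p,z)\,1\otimes g$ when $z$ stands first. Other orderings follow from \eqref{action}. A pole of a product requires both rapidities to be in the same factor, so $\Res_z$ obeys the Leibniz rule.

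In our normalization the equations of \cite{POK} for a family $F=(F_{N',N})$ with $N-N'=q$ read
\begin{equation}\label{FFeq}
F\ \text{is regular},\qquad \Res_zF=i\,\big(F*1_z-\sigma^q\,1_z*F\big).
\end{equation}

\subsection{The half-line overlaps}

\begin{lem}\label{half}
The functions $G_n^\pm$ are regular, have degree at most $-n$, and for $n\ge1$ tend to zero as $p_1\to\infty$. Moreover
\begin{equation}\label{resG}
\Res_zG^+=i\,G^+*1_z,\qquad \Res_zG^-=-i\,1_z*G^-,\qquad G^+*G^-=1 .
\end{equation}
\end{lem}
\begin{proof}
We treat $G^+$; the case of $G^-$ is its mirror image. Integrating $\sum_j\partial_j(\bar\psi\psi)$ over the sector, and applying Green's formula to the Laplacian, gives
\begin{equation}\label{green}
\pi_1G_n^+=i\,1_V*G^+_{n-1},\qquad \pi_2G^+_n=i\,\big((k+p)1_V\big)*G^+_{n-1}.
\end{equation}
Only the face $x_1=0$ contributes. Indeed, on a wall \eqref{wall} gives
\[
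\bar\psi(\partial_{j+1}-\partial_j)\psi=c\,\bar\psi\psi=\big((\partial_{j+1}-\partial_j)\bar\psi\big)\psi .
\]
We have $G_1^+=i/(k-p)$. For $n\ge2$, induction and Lemma \ref{closed} show that $(k-p)G_n^+$ becomes a polynomial when multiplied by either $\pi_1$ or $\pi_2$. These are coprime, so $G_n^+$ is regular. The degree and the decay follow from the first relation in \eqref{green}.

Integrating a plane wave gives $\prod_j i/\sum_{l\ge j}(k_{w(l)}-p_{w'(l)})$. At a generic point of $k_n=p_n$ this is singular only if $w$ and $w'$ fix $n$. These terms add up to the stated residue. By the Leibniz rule $G^+*G^-$ has no residues. Its components with $n>0$ are polynomials of negative degree, hence zero.
\end{proof}

\subsection{Classification}

\begin{thm}\label{class}
For any $K$ and both statistics, the form factors of a local operator of dimension at most $d$ satisfy \eqref{FFeq} and
\begin{equation}\label{growth}
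\deg F_{N',N}\le d-\tfrac12(N+N').
\end{equation}
Conversely, every solution of \eqref{FFeq} and \eqref{growth} equals $F^{\mathcal O}$ for a unique local operator of dimension at most $d$. Without \eqref{growth} the converse holds for formal series of local operators, with finitely many terms for each number of fields.
\end{thm}
\begin{proof}
The first statement follows from \eqref{FO} and Lemmas \ref{closed} and \ref{half}.

Next we show that every symmetric polynomial of degree $\delta$ is a combination of symbols with at most $\delta$ derivatives. At top degree $f$ becomes $1$ and $\check R_j$ becomes $\rho_j$. The top part of the polynomial is therefore a combination of ordinary (anti)symmetrized monomials, and these are the top parts of symbols. We subtract those symbols and use induction on $\delta$.

Now let $F$ be a solution. Its lowest non-zero component has no residues, so it is a symmetric polynomial. It is thus the symbol of some $\mathcal O$, whose dimension is at most $d$ by \eqref{growth}. The solution $F-F^{\mathcal O}$ starts at a higher particle number, and we repeat the step. Under \eqref{growth} the process stops once $N+N'>2d$. Uniqueness holds because the lowest component of $F^{\mathcal O}$ is the lowest component of its symbol.
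\end{proof}

\begin{cor}
Two solutions of \eqref{FFeq} with $q\ge0$ coincide if they agree at $N'=0$ and their difference tends to zero as $p_1\to\infty$ for every $N'\ge1$.
\end{cor}
\begin{proof}
The lowest non-zero component of the difference would be a polynomial vanishing at $p_1=\infty$.
\end{proof}

This settles both conjectures of \cite{POK}. For the bilinear operators their asymptotic condition prescribes the limit $p_1\to\infty$. For the field the limit is zero, by \eqref{FO} and Lemma \ref{half}. In the latter case a growth condition cannot be omitted, since one could add the form factors of $\Psi^\dagger\Psi\Psi$.

\subsection{Form factors in finite volume}

The next statement was given in \cite{POK} for fields and bilinears in the one- and two-component models.

\begin{thm}\label{finite}
Let all $k_j$ and $p_l$ be real and distinct, and let $\psi(x|k)\omega$ and $\psi(x|p)\omega'$ be periodic with period $L$. The un-normalized matrix element of any local operator on the ring is $\omega'^\dagger F^{\mathcal O}\omega$.
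\end{thm}
\begin{proof}
Let $F^L$ be defined like $F^{\mathcal O}$, with the integrals restricted to $[-L/2,L/2]$. Cutting the half-lines at $\pm L/2$ gives
\[
F^{\mathcal O}=\big(e^{-i\pi_1L/2}\tilde G^-\big)*F^L*\big(e^{i\pi_1L/2}G^+\big),
\]
where each $\pi_1$ refers to the rapidities of its own factor. Periodicity holds separately for the coefficient of each plane wave. It says that moving $k_j$, with its spin space, from the first place to the last costs $\sigma^{N-1}e^{ik_jL}$. Hence, if $g$ has $n$ bra and $n$ ket rapidities,
\[
\omega'^\dagger(g*h)\omega=\sigma^{qn}\,\omega'^\dagger\big(h*e^{i\pi_1L}g\big)\omega .
\]
Moving the first factor to the right leaves $F^L*e^{i\pi_1L/2}(G^+*G^-)=F^L$.
\end{proof}

\section{The two-component Fermi gas: magnonic form factors}\label{s4}

From now on $K=2$, $\sigma=-1$ and $\eta=ic/2$. A ket is labelled by $A=(k,\mu)$, with $N$ particles and $M$ magnons. A bra is labelled by $B=(p,\nu)$, with $N'$ particles and $M'$ magnons. We consider operators with definite $q=N-N'$ and $q'=M-M'$.

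\subsection{The nested Bethe Ansatz states}

Define a kernel which depends on the types of its two arguments:
\begin{equation}\label{zeta}
\begin{aligned}
\zeta(\mu,k)&=\mu-k+\eta,&\qquad \zeta(\mu,\mu')&=\frac{\mu-\mu'-2\eta}{\mu-\mu'},\\
\zeta(k,\mu)&=\mu-k-\eta,&\qquad \zeta(k,k')&=\frac1{k-k'} .
\end{aligned}
\end{equation}
The letter $z$ always counts as a particle rapidity and $y$ as a magnon rapidity.

For one particle let $\Omega(k,\mu)$ be $|{\up}\rangle$, $|{\dn}\rangle$ or $0$ when $M=0$, $M=1$ or $M>1$. For more particles set
\begin{equation}\label{Omega}
\Omega(k^\I k^\II,\mu)=\sum_{\mu=\mu^\I\sqcup\mu^\II}\zeta(\mu^\I,\mu^\II)\zeta(\mu^\I,k^\II)\zeta(k^\I,\mu^\II)\;\Omega(k^\I,\mu^\I)\otimes\Omega(k^\II,\mu^\II).
\end{equation}
This is the usual Bethe vector of the inhomogeneous spin chain, multiplied by $(2\eta)^{-M}\zeta(\mu,k)$. It is a polynomial of degree at most $M(N-1)$, symmetric in $\mu$. With $u=k_j-k_{j+1}$ it satisfies
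\begin{equation}\label{Oex}
(uP_{j,j+1}+2\eta)\,\Omega(k,\mu)=(u+2\eta)\,\Omega(s_jk,\mu).
\end{equation}
By \eqref{Omega} it suffices to check this for $N=2$. There the vectors with one and two magnons are
\begin{gather*}
(\mu-k_2+\eta)|{\dn\up}\rangle+(\mu-k_1-\eta)|{\up\dn}\rangle,\\
\big(2\mu_1\mu_2-(\mu_1+\mu_2)(k_1+k_2)+2k_1k_2+2\eta^2\big)|{\dn\dn}\rangle .
\end{gather*}
The dual vector $\bar\Omega$ is the transpose with $\eta\to-\eta$.

The wave function $\psi\Omega$ is periodic when the nested Bethe equations hold \cite{Yang,Gaudin,POK}:
\begin{equation}\label{BE}
e^{ik_jL}=\frac{\zeta(k_j,\mu)}{\zeta(\mu,k_j)},\qquad
\zeta(\mu_l,A\setminus\mu_l)=\zeta(A\setminus\mu_l,\mu_l).
\end{equation}
By a \emph{Bethe state} we mean a solution with distinct real $k_j$ and with $\mu_i-\mu_j\ne0,2\eta$ for $i\neq j$.

For arbitrary rapidities we define
\begin{equation}\label{Phi}
\Phi^{\mathcal O}(B|A)=\frac{\bar\Omega(p,\nu)\,F^{\mathcal O}(p|k)\,\Omega(k,\mu)}{\prod_{i<j}(k_i-k_j+2\eta)\prod_{i<j}(p_j-p_i+2\eta)} .
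\end{equation}
The magnonic form factor of \cite{POK} is $\Phi^{\mathcal O}$ times
\[
(2\eta)^M(-2\eta)^{M'}\frac{\Delta(k)\bar\Delta(p)}{\zeta(\mu,k)\zeta(p,\nu)} .
\]
By \eqref{Oex}, $\Phi^{\mathcal O}$ is symmetric in each of its four sets. The denominator of \eqref{Phi} then produces no poles, because a pole at $k_i-k_j=-2\eta$ would force one at $k_j-k_i=-2\eta$.

By \eqref{Omega} and \eqref{Oex}, the contraction \eqref{Phi} turns $*$ into the scalar product
\[
(g\star h)(B|A)=\sum\zeta(A^\I,A^\II)\,\zeta(B^\II,B^\I)\;g(B^\I|A^\I)\,h(B^\II|A^\II),
\]
summed over the partitions of $A$ and $B$. It turns $1_z$ into the function $\delta_z$, which equals $1$ at $(z|z)$ and at $(z,\nu_1|z,\mu_1)$ and is zero otherwise. Equation \eqref{FFeq} becomes the inhomogeneous recursion of \cite{POK}, now for every local operator:
\begin{equation}\label{inhom}
\Res_z\Phi=i\,\big(\Phi\star\delta_z-(-1)^q\delta_z\star\Phi\big).
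\end{equation}

Two further properties will be essential. A \emph{wheel} is a configuration $\mu_a=k_j+\eta$, $\mu_b=k_j-\eta$, or the same with $\nu$ and $p$. On a wheel
\begin{equation}\label{wz}
\zeta(k_j,\mu_a)=\zeta(\mu_a,\mu_b)=\zeta(\mu_b,k_j)=0 .
\end{equation}
If the three variables are split between the factors of a product, one of these zeros occurs. It follows that $\Omega$ vanishes on wheels. Call $g(B|A)$ \emph{admissible} if it is symmetric in each set, vanishes on all wheels, and $(k-p)(\mu-\nu)g$ is a polynomial. Then $\Phi^{\mathcal O}$ is admissible, and $\star$ preserves admissibility.

Second, put $e(A)=NM-N(N-1)/2$ and define the \emph{weight}
\[
\wt g=\deg g-e(A)-e(B)+\tfrac12(N+M+N'+M').
\]
Since $\deg\zeta(A^\I,A^\II)=e(A)-e(A^\I)-e(A^\II)$, we have $\wt(g\star h)\le\wt g+\wt h$. From \eqref{growth} and \eqref{Phi},
\begin{equation}\label{wtPhi}
\wt\Phi^{\mathcal O}\le d-\tfrac12(M+M').
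\end{equation}

\subsection{A homogeneous recursion}

Introduce two families with no particles and $M=M'$, given by Izergin's determinant \cite{Izergin}:
\[
Z_M^\pm=(\mp2\eta)^{-M}\,\frac{\prod_{j,l}(\mu_j-\nu_l\mp2\eta)}{\Delta(\mu)\bar\Delta(\nu)}\,
\det\frac1{(\mu_j-\nu_l)(\mu_j-\nu_l\mp2\eta)},\qquad Z_0^\pm=1 .
\]
They are admissible and have degree $-M$, hence weight zero. Let $\Res_y$ be the coefficient of $1/(\mu_j-\nu_l)$ at $\mu_j=\nu_l=y$. Let $\epsilon_y$ and $\epsilon_z$ equal $1$ at $(y|y)$ and $(z|z)$ respectively, and zero otherwise. From the determinant one reads off
\begin{equation}\label{resZ}
\Res_yZ^+=-\frac1{2\eta}Z^+\star\epsilon_y,\qquad \Res_yZ^-=\frac1{2\eta}\,\epsilon_y\star Z^- .
\end{equation}

\begin{lem}\label{Zlem}
$Z^+$ and $Z^-$ are inverse to each other, and
\[
\delta_z\star Z^+=Z^+\star\epsilon_z,\qquad Z^-\star\delta_z=\epsilon_z\star Z^- .
\]
\end{lem}
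\begin{proof}
We get $Z^+\star Z^-=1$ as in Lemma \ref{half}. Since $Z_0^+=1$, the inverse is two-sided. The last identity then follows from the one before it.

Let $D_M$ be the $M$-magnon component of $\delta_z\star Z^+-Z^+\star\epsilon_z$. Clearly $D_0=0$, and $D_1=0$ because
\[
\zeta(z,\mu)\zeta(\nu,z)-\zeta(\mu,z)\zeta(z,\nu)=2\eta(\mu-\nu).
\]
Let $M\ge2$. As $\epsilon_y$ and $\epsilon_z$ commute, $\Res_yD_M$ is proportional to $D_{M-1}$. By induction $D_M$ is a polynomial in $\mu$ and $\nu$. Its degree is at most $M-1$, since the two terms of degree $M$ cancel. It vanishes on wheels, so its top part vanishes whenever two $\mu$'s or two $\nu$'s are zero. Each monomial of the top part then has degree at least $2M-2>M-1$. Hence $D_M=0$.
\end{proof}

\begin{thm}\label{dress}
The family $H^{\mathcal O}=Z^-\star\Phi^{\mathcal O}\star Z^+$ is admissible and has weight at most $d-|q'|/2$. It satisfies the homogeneous equations
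\begin{align}
\Res_zH&=i\,\zeta(k,z)\zeta(z,p)\,w(z)\,H(B|A),\label{H1}\\
\Res_yH&=-\frac1{2\eta}\big[\zeta(A,y)\zeta(y,B)-\zeta(y,A)\zeta(B,y)\big]H(B|A),\label{H2}
\end{align}
where the coinciding pair is omitted on the right and
\[
w(z)=\zeta(\mu,z)\zeta(z,\nu)-\zeta(z,\mu)\zeta(\nu,z).
\]
For arbitrary rapidities $\Phi^{\mathcal O}=Z^+\star H^{\mathcal O}\star Z^-$. For Bethe states with no common particle rapidity,
\begin{equation}\label{onshell}
\Phi^{\mathcal O}(B|A)=\lim_{\varepsilon\to0}H^{\mathcal O}(B|A+\varepsilon),
\end{equation}
where all elements of $A$ are shifted by $\varepsilon$. The limit is needed only if the states share a magnon rapidity.
\end{thm}
\begin{proof}
Admissibility and the weight bound follow from the properties of $\star$ and \eqref{wtPhi}. Lemma \ref{Zlem} gives the inversion formula. Together with \eqref{inhom} it also gives $\Res_zH=i(H\star\epsilon_z-(-1)^q\epsilon_z\star H)$. This is \eqref{H1}, because $\zeta(z,k)\zeta(p,z)=(-1)^q\zeta(k,z)\zeta(z,p)$. Since $\Phi^{\mathcal O}$ is polynomial in the magnons, \eqref{H2} follows from \eqref{resZ}.

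Multiply the magnon equations in \eqref{BE} over a subset $\mu^\I$ and cancel the non-zero factors internal to it. The result is
\[
\zeta(\mu^\I,A\setminus\mu^\I)=\zeta(A\setminus\mu^\I,\mu^\I),
\]
and likewise for $B$. If no $\mu_j$ equals a $\nu_l$, all terms of $H^{\mathcal O}$ are finite and we may move $Z^-$ to the right end. Then $H^{\mathcal O}=\Phi^{\mathcal O}\star Z^+\star Z^-=\Phi^{\mathcal O}$. The magnon equations are invariant under the shift by $\varepsilon$, and $\Phi^{\mathcal O}$ is continuous in it, which proves \eqref{onshell}.
\end{proof}

\section{Determinant formulas for the form factors}\label{s5}

In this section a \emph{solution} is an admissible family, with fixed $q$ and $q'$, satisfying \eqref{H1} and \eqref{H2}. We put
\[
P(z)=\prod_l(z-p_l),\qquad Q(z)=\prod_j(z-k_j).
\]

Let $R(z)$ be monic of degree $D$, with roots $z_i$. We write $[f_1,\dots,f_D]_R$ for the determinant whose columns are the coefficients of $1,z,\dots,z^{D-1}$ in the remainders of the $f_j$ modulo $R$. It equals $\det f_j(z_i)/\bar\Delta(z_1,\dots,z_D)$. In our applications the roots are affine in the rapidities, so its degree is at most $\sum\deg f_j-D(D-1)/2$, where $\deg f_j$ includes the degree in $z$.

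With $t=(z-y)^2-\eta^2$, a triangular change of basis gives
\begin{align}
[f,(z-a)g_1,\dots]_{(z-a)R}&=f(a)\,[g_1,\dots]_R,\label{ex1}\\
[f,\tilde f,tg_1,\dots]_{tR}&=\frac{f(y-\eta)\tilde f(y+\eta)-f(y+\eta)\tilde f(y-\eta)}{2\eta}\,[g_1,\dots]_R.\label{ex2}
\end{align}

\subsection{Polynomials vanishing on wheels}

A \emph{label} of type $(N,M)$ is a triple $\lambda=(S,I,J)$. Here $S$ is a monomial in the first $M$ power sums of the magnons, and $I,J$ are sets of non-negative integers with $|I|+|J|=N$. Define
\begin{align*}
W_\lambda(A)&=S(\mu)\,\Big[\,z^i\zeta(\mu,z)\ (i\in I),\ \ z^j\big(\zeta(\mu,z)-\zeta(z,\mu)\big)\ (j\in J)\Big]_Q,\\
\kappa(\lambda)&=\deg S+\sum_{i\in I}i+\sum_{j\in J}(j-1).
\end{align*}
Then $W_\lambda$ vanishes on wheels and $\deg W_\lambda\le e(A)+\kappa(\lambda)$. The elements of $J$ are distinct, so
\begin{equation}\label{kappa}
\kappa(\lambda)\ge-1,\qquad \kappa(\lambda)+N/2\ge-1/2 .
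\end{equation}

\begin{lem}\label{wheel}
Every polynomial in $A$ which is symmetric in $k$ and in $\mu$, vanishes on wheels and has degree at most $e(A)+\kappa_0$ is a linear combination of the $W_\lambda$ with $\kappa(\lambda)\le\kappa_0$.
\end{lem}
\begin{proof}
The top part $g$ of such a polynomial vanishes at $k_1=\mu_1=\mu_2$. Put $a(z)=\prod_l(\mu_l-z)$. The part of $W_\lambda$ of degree $e(A)+\kappa(\lambda)$ is a non-zero constant times
\[
W^0_\lambda=S(\mu)\,\big[z^ia\ (i\in I),\ z^ja'\ (j\in J)\big]_Q .
\]
By induction on the degree, it suffices to expand $g$ in the $W^0_\lambda$.

Let $g_r$ be the restriction of $g$ to $k_i=\mu_i=x_i$ for $i\le r$, and call the remaining variables $k',\mu'$. Take the largest $r\le\min(N,M)$ with $g_r\ne0$. By maximality $g_r$ is divisible by $(\mu'-k')$. By the vanishing property it is divisible by $(\mu'-x)$ and by $\Delta(x)$. Being symmetric in $x$, it is divisible by $\Delta(x)^2$. The quotient is symmetric in each of $x$, $k'$ and $\mu'$.

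Now take $|J|=r$. The rows of $W^0_\lambda$ at $z=x_i$ are supported on the $J$ columns. Its $(r+1)$-th restriction therefore vanishes, and its $r$-th restriction is
\[
\pm\,\Delta(x)^2(\mu'-x)(\mu'-k')\;S(x\cup\mu')\,s_J(x)\,s_I(k'),
\]
where $s_J,s_I$ are the Schur polynomials with exponent sets $J,I$. The products of the last three factors span the polynomials symmetric in each of $x$, $k'$ and $\mu'$. Subtracting a suitable combination of the $W_\lambda^0$ of the same degree thus lowers $r$, and we repeat until $g=0$.
\end{proof}

An admissible polynomial $g(B|A)$ lies in the tensor product of two such spaces. Choosing bases with linearly independent top parts, we see that $g$ is a combination of products $W_{\lambda'}(B)W_\lambda(A)$ with
\begin{equation}\label{two}
\kappa(\lambda)+\kappa(\lambda')+\tfrac12(N+M+N'+M')\le\wt g .
\end{equation}

\subsection{The determinant solutions}

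Fix labels $\lambda=(S,I,J)$ of type $(N_0,M_0)$ and $\lambda'=(S',I',J')$ of type $(N_0',M_0')$. Consider states with
\[
N-N_0=N'-N_0'=n\ge0,\qquad M-M_0=M'-M_0'=m\ge0 .
\]
Split the bra magnons as $\nu=\alpha\sqcup\beta$ with $|\beta|=m$, and define
\begin{gather*}
X^+=\zeta(\mu,z)\zeta(z,\beta),\qquad X^-=\zeta(z,\mu)\zeta(\beta,z),\qquad T=\prod_{l=1}^m\big((z-\beta_l)^2-\eta^2\big),\\
U_i^\mu=\frac1{2\eta}\Big[(z-\eta)^i\prod_j(z-\mu_j+\eta)-(z+\eta)^i\prod_j(z-\mu_j-\eta)\Big].
\end{gather*}
We need three kinds of polynomials in $z$:
\begin{align*}
w_l&=\frac{P}{z-p_l}\big[\zeta(p_l,\alpha)X^+-\zeta(\alpha,p_l)X^-\big],&&l=1,\dots,N',\\
u_l&=P\,U^\mu_{l-1},&&l=1,\dots,m,\\
v_l&=\frac{QT}{2\eta}\Big[\frac{\zeta(\beta_l,\alpha)}{z-\beta_l+\eta}-\frac{\zeta(\alpha,\beta_l)}{z-\beta_l-\eta}\Big],&&l=1,\dots,m.
\end{align*}

Let $\mathbb M$ be the square matrix of size $N+2m+N_0'$ whose columns are labelled by
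\[
w_1,\dots,w_{N'},\quad u_1,v_1,\dots,u_m,v_m,\quad z^iPX^+\ (i\in I),\quad z^jP(X^+-X^-)\ (j\in J).
\]
Its first $N+2m$ rows contain the coefficients of these polynomials modulo $QT$. Its last $N_0'$ rows, the \emph{border}, vanish outside the $w$ columns. In the column $w_l$ their entries are
\[
p_l^i\,\zeta(\alpha,p_l)\quad(i\in I'),\qquad p_l^j\big(\zeta(\alpha,p_l)-\zeta(p_l,\alpha)\big)\quad(j\in J').
\]
Let $S(\mu|\beta)$ be $S$ with each power sum replaced by $\sum\mu_j^r-\sum\beta_l^r$. Define
\begin{equation}\label{D}
\mathcal D_{\lambda'\lambda}(B|A)=i^n\sum_{\nu=\alpha\sqcup\beta}\frac{S'(\alpha)\,S(\mu|\beta)\,\det\mathbb M}{(k-p)\,(\beta-\mu)\,\Delta(p)\,\bar\Delta(\beta)},
\end{equation}
and $\mathcal D_{\lambda'\lambda}=0$ if $n<0$ or $m<0$.

\begin{thm}\label{det}
$\mathcal D_{\lambda'\lambda}$ is a solution. At $n=m=0$ it equals $\pm W_{\lambda'}(B)W_\lambda(A)$. The weight of each of its components is at most
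\begin{equation}\label{h}
h(\lambda',\lambda)=\kappa(\lambda)+\kappa(\lambda')+\tfrac12(N_0+M_0+N_0'+M_0').
\end{equation}
\end{thm}
\begin{proof}
\emph{Symmetry and poles.} The determinant is antisymmetric in $p$ and in $\beta$, which cancels $\Delta(p)\bar\Delta(\beta)$. The $v$ columns have simple poles where an element of $\alpha$ meets one of $\beta$. These cancel in the sum, which is symmetric in $\nu$.

\emph{The particle pole.} Let $k_j=p_1=a$. The modulus $QT$ and all polynomials except $w_1$ are divisible by $z-a$, and the quotients are those of the reduced states. Also $w_1(a)=w(a)\prod_{l>1}(a-p_l)$. We expand as in \eqref{ex1}. The last product cancels against $\Delta(p)$, and $(k-p)$ supplies the factor $\zeta(k,a)\zeta(a,p)$ of \eqref{H1}. If $n=0$, the remaining minor has $N_0'$ border rows supported on $N_0'-1$ columns, so it vanishes as required.

\emph{The magnon pole.} Only terms in which the coinciding magnon lies in $\beta$ are singular. Let $\mu_j=\beta_1=y$, and omit these two variables from all sets below. The factor $S(\mu|\beta)$ is unchanged, and each of $X^\pm$ and $T$ is $t$ times its reduced version. In the columns $u_2,\dots,u_m$ we may replace the monomials $z^i$ defining $U_i^\mu$ by $(z-y)z^{i-1}$, a unitriangular change. These columns then become $t$ times the reduced $u_1,\dots,u_{m-1}$. Only $u_1$ and $v_1$ are not divisible by $t$, and
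\begin{align*}
u_1(y+\eta)&=(y-\mu)\,\zeta(y,p)\zeta(\mu,y),& v_1(y+\eta)&=-(y-\beta)^2\zeta(y,k)\zeta(\nu,y),\\
u_1(y-\eta)&=(y-\mu)\,\zeta(p,y)\zeta(y,\mu),& v_1(y-\eta)&=-(y-\beta)^2\zeta(k,y)\zeta(y,\nu).
\end{align*}
By \eqref{ex2}, $\det\mathbb M$ is the reduced determinant times
\[
\frac{(y-\mu)(y-\beta)^2}{2\eta}\big[\zeta(A,y)\zeta(y,B)-\zeta(y,A)\zeta(B,y)\big].
\]
The denominator of \eqref{D} supplies $(\beta_1-\mu_j)(y-\mu)(y-\beta)^2$. This gives \eqref{H2}.

\emph{Wheels.} On a ket wheel all polynomials vanish at the root $k_j$ of $QT$, so $\det\mathbb M=0$. Consider a bra wheel $(p_l,\nu_a,\nu_b)$. If both magnons lie in $\alpha$, the whole column $w_l$ vanishes by \eqref{wz}. Otherwise $p_l$ is a root of $T$, and we claim that all polynomials vanish there. This is clear for those divisible by $P$, and for $w_l$ it follows from $w(p_l)=0$. A column $v$ could be non-zero at $p_l$ only if it belongs to one of $\nu_a,\nu_b$ while the other lies in $\alpha$. In that case its surviving term contains $\zeta(\nu_a,\nu_b)=0$.

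\emph{The lowest component.} At $n=m=0$ the border uses up all the $w$ columns and gives $\pm\Delta(p)W_{\lambda'}(B)/S'(\nu)$. The other columns have the common factor $P$ and give $(k-p)W_\lambda(A)/S(\mu)$.

\emph{The weight.} Expand along the border, so that $n$ of the $w$ columns remain. The degrees are bounded as follows:
\begin{center}
\begin{tabular}{ll}
$w_l$ & $N'+M+M'-1$\\
$u_l$ & $N'+M+l-2$\\
$v_l$ & $N+2m-1$\\
$I$ and $J$ columns & $N'+M+m+i$\ \ and\ \ $N'+M+m+j-1$\\
$I'$ and $J'$ rows & $M_0'+i$\ \ and\ \ $M_0'+j-1$
\end{tabular}
\end{center}
Add these and $\deg SS'$. Subtract $\binom{N+2m}2$ and the degree $NN'+mM+\binom{N'}2+\binom m2$ of the denominator. The result is
\[
\kappa(\lambda)+\kappa(\lambda')+e(A)+e(B)-n-m,
\]
which is the bound \eqref{h} on the weight.
\end{proof}

\subsection{Form factors of all local operators}

\begin{thm}\label{main}
The solutions of weight at most $h$ are exactly the linear combinations of the finitely many $\mathcal D_{\lambda'\lambda}$ with the given $q,q'$ and $h(\lambda',\lambda)\le h$.

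In particular, let $\mathcal O$ be any local operator of dimension $d$ in the two-component Fermi gas. There are constants $C_{\lambda'\lambda}$, depending only on $\mathcal O$ and $c$, such that for all numbers of particles and magnons
\begin{equation}\label{answer}
H^{\mathcal O}=\sum_{h(\lambda',\lambda)\le d-|q'|/2}C_{\lambda'\lambda}\,\mathcal D_{\lambda'\lambda}.
\end{equation}
The constants can be computed from the form factors with $N+M+N'+M'\le2d+4$. The right-hand side contains at most $C_{\mathcal O}(1+M')^{d+1}$ determinants, each of size at most $N+2M+2d+4$, where $C_{\mathcal O}$ depends only on the operator.
\end{thm}
\begin{proof}
Let $H$ be a non-zero solution of weight at most $h$. Take the smallest size $N+M+N'+M'$ at which it has non-zero components. By \eqref{H1} and \eqref{H2} these have no poles. By \eqref{two} they are combinations of products $W_{\lambda'}W_\lambda$ with $h(\lambda',\lambda)\le h$. Subtract the corresponding $\mathcal D_{\lambda'\lambda}$. Theorem \ref{det} shows that the remainder is a solution of weight at most $h$ which starts at a larger size.

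By \eqref{kappa}, the inequality $h(\lambda',\lambda)\le h$ forces $N_0+M_0+N_0'+M_0'\le2h+4$ and allows only finitely many labels. The process therefore ends, and it uses only components up to that size.

Theorem \ref{dress} lets us apply this to $H^{\mathcal O}$ with $h=d-|q'|/2$. The second inequality in \eqref{kappa} gives $M_0+M_0'\le2h+2$, hence $M_0'\le d+1$. The sum \eqref{D} has $\binom{M'}{M_0'}$ terms.
\end{proof}

By \eqref{onshell} and Theorem \ref{finite}, formula \eqref{answer} gives the finite volume matrix elements between Bethe states with no common particle rapidity. To normalize them one divides by the known Gaudin norms \cite{POK,HLPRS1}. Spin descendants of Bethe states are also covered, since commutators with the total spin do not raise the dimension of an operator. For arbitrary magnon rapidities, $Z^+\star H^{\mathcal O}\star Z^-$ is the solution of the inhomogeneous recursion \eqref{inhom}.

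\subsection{The pair and contact operators}

For the simplest two-body operators the answer is a single determinant. Define
\begin{equation}\label{E}
\mathcal E_r=\frac{i^r(-1)^{M(M-1)/2}}{(k-p)(\mu-\nu)}\,
\big[w,zw,\dots,z^{r-1}w,\ PU^\mu_0,QU^\nu_0,PU^\mu_1,QU^\nu_1,\dots\big].
\end{equation}
There are $M$ columns $PU_i^\mu$ and $M'$ columns $QU_i^\nu$. The bracket is the determinant of the coefficients of $1,z,\dots,z^{r+M+M'-1}$. In both cases below no higher power of $z$ occurs.

\begin{thm}\label{pair}
For the pair operator $\Psi_\dn\Psi_\up$, where $N=N'+2$ and $M=M'+1$,
\[
H=-\mathcal E_{N'} .
\]
For the contact operator $\Psi^\dagger_\up\Psi^\dagger_\dn\Psi_\dn\Psi_\up$, where $N=N'\ge2$ and $M=M'$,
\[
H=-\frac{\mathcal J}{12\,c\,\pi_1}\,\mathcal E_{N-1},\qquad \mathcal J=\pi_1^4-4\pi_1\pi_3+3\pi_2^2 .
\]
\end{thm}

The polynomial $\mathcal J$ also appears in the one-component formula of \cite{PC}. States of equal momentum are covered by the limit in \eqref{onshell}.

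\begin{proof}
The rules \eqref{ex1} and \eqref{ex2} hold also for the bracket in \eqref{E}. At $k_j=p_l=a$ we use the columns $w,(z-a)w,\dots,(z-a)z^{r-2}w$ and obtain \eqref{H1}, with $r$ lowered by one. At $\mu_j=\nu_l=y$ all columns except $PU_0^\mu$ and $QU_0^\nu$ can be made divisible by $t$, as in Theorem \ref{det}. These two give
\[
-\frac{(y-\mu)(y-\nu)}{2\eta}\big[\zeta(A,y)\zeta(y,B)-\zeta(y,A)\zeta(B,y)\big],
\]
and the prefactor of \eqref{E} turns this into \eqref{H2}. On a wheel all columns have a common zero. The columns $z^iw$, $PU_i^\mu$ and $QU_i^\nu$ have degrees at most $M+M'+i-1$, $N'+M+i-1$ and $N+M'+i-1$. Adding them up gives
\begin{equation}\label{wtE}
\wt\mathcal E_r\le\tfrac12q^2-qq'+q'^2-r-\tfrac12(M+M').
\end{equation}

The symbol of the pair operator is $\langle{\up\dn}|-\langle{\dn\up}|$. Its lowest component is therefore $H=-1$, while $\mathcal E_0=1$ there. So $H+\mathcal E_{N'}$ is a solution of weight at most $1/2$ which vanishes at size $3$. By \eqref{two} and \eqref{kappa}, a first non-zero component of size at least $7$ would have weight at least $3/2$. At size $5$ the bra has a single variable, so its degree is at least $e(B)=0$, and the weight is again at least $3/2$. Hence $H+\mathcal E_{N'}=0$.

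For the contact operator, $\mathcal J$ is unchanged when a coinciding pair of particles is removed. It vanishes for $N\le1$ and equals $12(k-p)$ for $N=2$. Thus $\mathcal J\mathcal E_{N-1}$, extended by zero to $N\le1$, is a solution, and so is
\[
Y=12c\,\pi_1H+\mathcal J\mathcal E_{N-1}.
\]
Both terms vanish if $N\le1$ or $M=0$. At $(N,M)=(2,1)$ we have $H=-1$ and $\mathcal E_1=c\,\pi_1/(k-p)$, so $Y=0$ there as well.

By \eqref{wtPhi} and \eqref{wtE}, $\wt Y\le2$. A first non-zero component of $Y$ has weight at least $N+M-2$, so it must have $N+M=4$. At $(3,1)$ we have $e(A)=e(B)=0$, and a non-zero polynomial has weight at least $4$. At $(2,2)$ it has weight at least $2$. But there $\Phi=0$ and $H=Z_1^-\star\Phi+\Phi\star Z_1^+$, whose top parts cancel because $Z_1^-=-Z_1^+$. Together with \eqref{wtE} this gives $\wt Y\le1$ for that component. Hence $Y=0$.
\end{proof}

For example, with a single magnon in the ket we have $w=2\eta$, and the pair form factor is $H=-(-c)^{N'}/(k-p)$.

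\section{Conclusions and Outlook}\label{s6}

We have obtained the following results.
\begin{enumerate}
\item For any number of components, the solutions of the exchange and kinematical pole equations are exactly the form factors of local operators (Theorem \ref{class}). The uniqueness conjectures of \cite{POK} follow, with a necessary decay condition in the case of the field.
\item The finite and infinite volume form factors agree for every local operator (Theorem \ref{finite}).
\item In the two-component Fermi gas the magnonic recursion can be made homogeneous and solved completely. Every local operator has a representation by polynomially many determinants (Theorem \ref{main}).
\item The pair and contact operators are single determinants (Theorem \ref{pair}).
\end{enumerate}

For a general operator the constants in \eqref{answer} come from a finite triangular computation, and we have no closed expression for them. We also do not claim that the number of determinants is minimal. It would be interesting to know whether the sum in \eqref{D} can be replaced by a number of terms independent of $M'$.

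Our determinant construction is specific to two fermionic components. For bosons, or for more components, Theorem \ref{class} identifies all solutions but does not give them in determinant form. Finally, we have excluded coinciding particle rapidities. The expansion of \cite{HPP} expresses mean values through diagonal limits of form factors, and \eqref{answer} is a natural input for extending it to all local operators.

\end{document}
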